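\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cl}{\hbox{\rm cl}}
\newcommand{\join}{\lor}
\newcommand{\wh}{\widehat}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcC}{\mathcal{C}}

\title[Long Lines and the Sticky Matroid Conjecture]{Long Lines,
  Representability, and the Sticky Matroid Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $M$ be a finite simple matroid with no $U_{2,n+2}$-minor.  We
  show that if $M$ has rank at least $20$ and each of its lines has
  more than $\sqrt{n}+1$ points, then $M$ is representable over a
  finite field.  The bound is sharp for infinitely many $n$, however
  large the rank.  With $\sqrt{3n}+1$ in place of $\sqrt{n}+1$, rank
  $5$ suffices.  We also prove Kantor's conjecture and the sticky
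  matroid conjecture for matroids of rank at least $5$ that satisfy
  the first bound.  At the other extreme, a new obstruction to
  amalgamation shows that a connected sticky matroid of order $n$ and
  rank at least $5$ has more than $n^3/\sqrt{n+1}$ points.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{amalgam} of two matroids is a common extension to the union
of their ground sets.  A matroid $M$ is \emph{sticky} if any two
extensions of $M$ whose ground sets meet in $E(M)$ have an amalgam,
and it is \emph{hypermodular} if any two of its hyperplanes form a
modular pair.  Poljak and Turz\'ik~\cite{pt} conjectured that finite
sticky matroids are modular.  Kantor~\cite{kantor} conjectured that
finite hypermodular matroids have modular extensions.  By the work of
Bachem and Kern~\cite{bk} and Bonin~\cite{bonin}, the second
conjecture implies the first.  Hochst\"attler and Wilhelmi~\cite{hw}
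proved that the two are equivalent.  Both fail for infinite
matroids~\cite{hw,kantor}.

Behind both conjectures is the question of when finiteness forces an
abstract geometry to lie in a projective space.  The classical
embedding theorems assume that part of the projective structure is
already present.  Wille~\cite{wille} and Kantor~\cite{kantor} assume
it in contractions of rank at least $4$, and Kahn~\cite{kahn} assumes
the bundle condition.  Metsch~\cite{metsch} showed that a count can
replace such assumptions when very few points are missing: a rank-$4$
matroid in which every point has a projective plane of order $n$ as
its contraction embeds in a projective space if it has at least $n^3$
points.

We prove an embedding theorem whose hypotheses are purely numerical.
Fix an integer $n\geq 2$.
\begin{quote}
  A simple matroid is \emph{rich} if it has no $U_{2,n+2}$-minor and
  $|P-a|>n$ whenever $a$ is a line of a plane $P$.  It is \emph{very
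    rich} if, moreover, $|P-a|>3n$ for all such $P$ and $a$.
\end{quote}
If all lines have at least $k$ points, then a point of $a$ is on at
least $k-1$ other lines of $P$, so $|P-a|\geq (k-1)^2$.  A matroid
with no $U_{2,n+2}$-minor is therefore rich if its lines have more
than $\sqrt{n}+1$ points, and very rich if they have more than
$\sqrt{3n}+1$ points.

Our main result, Theorem~\ref{thm:main}, says that rich matroids of
rank at least $20$ and very rich matroids of rank at least $5$ are
representable over finite fields.  Hypermodularity is not assumed, and
the ranks do not depend on $n$.  Theorem~\ref{thm:sharp} shows that
lines with exactly $\sqrt{n}+1$ points cannot be allowed.  The same
square root appears in a theorem of Geelen and
Kapadia~\cite[Theorem~1.4]{gk}: a $3$-connected representable matroid
of rank $r$ with no $U_{2,n+2}$-minor and at least $2n^{r/2}$ elements
is representable over a field of order at most $n$, provided that $r$
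is large in terms of $n$.  There representability is a hypothesis;
here it is the conclusion.

For hypermodular matroids, richness suffices from rank $5$ on, so both
conjectures hold for rich matroids of rank at least $5$
(Theorem~\ref{thm:kantor}).  Such matroids can be far from full.  For
fixed $r$ and a large prime power $n$, keeping each point of
$\mathrm{PG}(r-1,n)$ with probability $2/\sqrt{n}$ gives one with high
probability.  Lastly, we show that two disjoint colines in general
position prevent stickiness (Theorem~\ref{thm:colines}), just as two
disjoint hyperplanes do in~\cite{bonin}.  This proves the sticky
matroid conjecture for sparse connected matroids of rank at least $5$
(Corollary~\ref{cor:sparse}).

We do not settle either conjecture in full; in particular, our methods
do not reach rank $4$.  A proof of the rank-$4$ case is announced in
the preprint~\cite{shin}.  We have not verified that argument and do
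not use it.  Theorem~\ref{thm:main} applies to matroids about which
neither conjecture says anything.

All matroids below are finite.

\section{Background}

Our terminology is that of~\cite{oxley}.  The matroid $M$ is simple,
with ground set $E$, and we simplify contractions where needed.  We
write $A\join B$ for $\cl(A\cup B)$.  A \emph{solid} is a flat of rank
$4$ and a \emph{coline} is a flat of corank $2$.  Sets $A$ and $B$ are
\emph{skew} if $r(A\cup B)=r(A)+r(B)$, and two lines are
\emph{coplanar} if they are not skew.  We will often use the following
observation.
\begin{itemize}
\item[($\dagger$)] If the lines $a$ and $b$ lie in a flat $F$, and
  some line $c\not\subseteq F$ is coplanar with both, then $a$ and $b$
  are coplanar.
\end{itemize}
Indeed, $a\join b\join c$ has rank at most $4$ and meets $F$ in a
proper subflat.

Single-element extensions correspond to modular cuts~\cite{crapo}.  A
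matroid is modular if and only if every line meets every hyperplane,
and then all of its nonempty modular cuts are principal.  A matroid
has no $U_{2,n+2}$-minor if and only if each coline is in at most
$n+1$ hyperplanes; if so, and its rank is $r$, it has at most
$(n^r-1)/(n-1)$ points~\cite{kung}.

In a linear space, let $zw$ denote the line through $z$ and $w$.
\emph{Veblen's axiom} says that if $z_0,z_1,z_2$ are distinct points
of one line and $z_0,z_3,z_4$ are distinct points of another, then
$z_1z_3$ meets $z_2z_4$.  The subspaces of a finite linear space that
satisfies this axiom are the flats of a modular matroid.  By the
theorems of Veblen--Young and Wedderburn, if this matroid is connected
and has rank at least $4$, it is a projective geometry over a finite
field.

If every flat of a matroid $Q$ is a flat of a matroid $N$ on the same
set, then $Q$ is a \emph{quotient} of $N$.  In that case
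$\min\{r_N,r_Q+i\}$ is a matroid rank function for each integer $i\geq
0$; it defines a \emph{Higgs lift} of $Q$~\cite{higgs}.

The next two results are not needed for the main theorem.  The first
combines results of~\cite{bk} and~\cite{bonin}.  The second is a
consequence of~\cite[Theorem~2]{kantor}; see the reduction of Kantor's
conjecture to rank $4$ in~\cite{hw}.

\begin{thm}\label{thm:known}
  Every sticky matroid is hypermodular.  A sticky matroid that has a
  modular extension is modular.
\end{thm}

\begin{thm}\label{thm:local}
  A hypermodular matroid of rank at least $5$ has a modular extension
  if each of its contractions of rank $4$ has one.
\end{thm}

\section{Results}

\begin{thm}\label{thm:main}
  A matroid is representable over a finite field if it is
  \begin{itemize}
  \item[(a)] rich and of rank at least $20$, or
  \item[(b)] very rich and of rank at least $5$.
  \end{itemize}
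\end{thm}

We will adjoin bundles of lines as ideal points, a classical device
(see~\cite{kahn,kantor,wille,wyler}).  The classical arguments obtain
the lines of a bundle by intersecting planes.  We have no axiom that
makes planes intersect, and we use the pigeonhole principle instead.
In the next four lemmas, $M$ is rich and has rank at least $5$.

\begin{lem}\label{lem:secant}
  If $A$ and $B$ are disjoint flats that are not skew, then $A$
  contains a line that is not skew to $B$.  If $A$ is a plane and
  $r(A\cup B)=r(B)+2$, then $A$ contains at least two such lines.
\end{lem}

\begin{proof}
  In the second case, $A$ has rank $2$ and no loops in $M/B$, so it
  splits into at most $n+1$ parallel classes.  Each class is a flat of
  $M$ properly contained in $A$, so it is a point or a line that is
  not skew to $B$.  As $|A|>n+2$, some class is a line $a$.  As
  $|A-a|>n$, another class is also a line.

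  For the first assertion, we may assume that all flats properly
  contained in $A$ are skew to $B$.  Then $r(A\cup B)=r(A)+r(B)-1$ and
  $r(A)\geq 2$.  Suppose $r(A)\geq 3$, and write $A=F\join P$, where
  $P$ is a plane skew to the flat $F$.  In $M/(B\cup F)$, the set $P$
  has rank $2$.  Any two points $x,y$ of $P$ are independent there,
  since $F\join x\join y$ is skew to $B$.  As $|P|>n+2$, this gives a
  $U_{2,n+2}$-minor.  Hence $A$ is a line.
\end{proof}

A \emph{bundle} is a maximal set of pairwise coplanar lines whose
union has rank at least $5$.  The lines through a point $x$ form a
bundle: if a line $d$ missing $x$ were coplanar with all of them, they
would all lie in $d\join x$.  We identify $x$ with this bundle, so the
set $Z$ of bundles contains $E$.

\begin{lem}\label{lem:bundle}
  Any two distinct coplanar lines $a$ and $b$ lie in exactly one
  bundle.  This bundle spans $M$, and it contains every line that is
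  coplanar with $a$ and $b$ but is not contained in $a\join b$.
\end{lem}

\begin{proof}
  Let $P=a\join b$, and let $C$ be the set of lines not contained in
  $P$ that are coplanar with $a$ and $b$.  For each $x\notin P$, the
  solid $P\join x$ contains a member of $C$.  If $a$ and $b$ meet,
  join $x$ to their common point.  If not, the plane $a\join x$ is
  disjoint from $b$, and by Lemma~\ref{lem:secant} it contains a line
  other than $a$ that is coplanar with $b$.  Thus $P$ and the lines in
  $C$ span $M$.

  Let $c,d\in C$.  The flats $a\join c\join d$ and $b\join c\join d$
  have rank at most $4$.  If $d$ is not in the solid $P\join c$, then
  their join has rank at least $5$, so $r(c\cup d)\leq 3$.  If $d$ is
  in that solid, choose a member of $C$ that is not, and
  apply~($\dagger$).  The lines in $C\cup\{a,b\}$ are therefore
  pairwise coplanar, and so lie in a bundle.

  Let $z$ be any bundle that contains $a$ and $b$, and let $c\in C$.
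  Each line of $z$ not contained in $P$ is in $C$, and so is coplanar
  with $c$.  Since $z$ has a line outside $P\join c$, the lines of $z$
  in $P$ are also coplanar with $c$, by~($\dagger$).  So $C\subseteq
  z$ by maximality.

  Finally, let $z'$ be a second bundle containing $a$ and $b$, and let
  $d\in z'-\{a\}$.  If $d\not\subseteq P$, then $d\in C\subseteq z$.
  Otherwise $d$ is coplanar with $a$ and $c$ but is not in $a\join c$,
  so $d\in z$ by what we just proved, applied to $a$ and $c$.  Thus
  $z'=z$.
\end{proof}

It follows that the lines of a bundle in $Z-E$ are pairwise disjoint.
A flat $F$ \emph{carries} a bundle $z$ if $z$ is a point of $F$ or
some line of $z$ lies in $F$.  Let $\wh{F}$ be the set of bundles that
$F$ carries, so that $\wh{F}\cap E=F$.  Note that
\begin{equation}\label{eq:carry}
  \text{if $z\in\wh{F}$, $m\in z$, $x\in m$, and $x\neq z$, then
    $m\subseteq F\join x$.}
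\end{equation}
This is clear if $z\in E$.  Otherwise $F$ contains a line $m'$ of $z$,
and $m\subseteq m'\join x$.  In particular, $r(F\cup m)\leq r(F)+1$.

\begin{lem}\label{lem:cut}
  Any two flats that are not skew carry a common bundle.  The flats
  that carry a given bundle form a modular cut.
\end{lem}

\begin{proof}
  Two flats that are not skew either share a point or, by two
  applications of Lemma~\ref{lem:secant}, contain a pair of coplanar
  lines.  Lemma~\ref{lem:bundle} now gives the first assertion.

  Let $(A,B)$ be a modular pair of flats that carry $z$, and set
  $F=A\cap B$.  We must show that $F$ carries $z$, which is clear if
  $z\in E$.  Otherwise choose $m,m'\in z$ with $m\subseteq A$ and
  $m'\subseteq B$.  We may assume that neither line lies in $F$.  The
  flats $A$ and $B$ are skew in $M/F$, while $r(m\cup m')=3$, so one
  of the two lines, say $m$, is not skew to $F$.  Since
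  $m\not\subseteq B$, it is disjoint from $B$ by~\eqref{eq:carry}.  By
  Lemma~\ref{lem:secant}, some line $a\subseteq F$ is coplanar with
  $m$.  Applying~($\dagger$) in $B$ shows that $a$ is coplanar with
  $m'$.  Also $a\not\subseteq m\join m'$, since this plane meets $B$
  in $m'$.  Thus $a\in z$ by Lemma~\ref{lem:bundle}.
\end{proof}

\begin{lem}\label{lem:finish}
  Suppose $Z$ can be made into a linear space that satisfies Veblen's
  axiom, in which $\wh{F}$ is a subspace for each flat $F$ of $M$, and
  $\wh{\ell}$ is a line for each line $\ell$ of $M$.  Then $M$ is
  representable over a finite field.
\end{lem}

\begin{proof}
  We show by induction on $r(F)$ that any basis $I$ of a flat $F$
  spans $\wh{F}$ in $Z$.  This is clear for $r(F)\leq 2$.  Otherwise
  fix $b\in I$ and let $A=\cl(I-b)$.  For $x\in F-b$, the line $b\join
  x$ is not skew to $A$, so the two carry a common bundle $u$, and
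  $u\neq b$ since $b\notin A$.  By induction $I-b$ spans $u$, and
  $x\in bu$, so $I$ spans $x$.  Every other element of $\wh{F}$ is
  collinear with two points of $F$, so $I$ spans $\wh{F}$.

  Since $\wh{F}\cap E=F$, it follows that $M$ is a spanning
  restriction of the modular matroid on $Z$.  Now $M$ is connected,
  for otherwise it would have a plane consisting of a line and one
  more point.  So the matroid on $Z$ is connected, and is a projective
  geometry over a finite field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Let $T\subseteq Z$ with $|T|\leq 5$.  A \emph{choice} for $T$ is a
  family $m$ of lines $m_z\in z$, one for each $z\in T$.  For
  $U\subseteq T$, let $m(U)$ be the join of the lines $m_z$ with $z\in
  U$, and set
  $$\rho(U)=\max_m\, r(m(U))-|U|.$$
  This number does not depend on $T$.  We first show that it is the
  rank of a set of points in a contraction of $M$.

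  If $T\subseteq\wh{G}$, call a choice $m$ \emph{free over} the flat
  $G$ if $r(G\join m(T))=r(G)+|T|$.  By~\eqref{eq:carry}, each line
  $m_z$ of such a choice lies outside $G\join m(T-z)$.  Since bundles
  span $M$, a free choice can be built one line at a time whenever
  $r(G)\leq 15$.

  Let $m$ be free over $G$, and let $m'$ be a choice whose lines lie
  in $G$.  We claim that $r(m(U))\geq r(m'(U))$ for all $U\subseteq
  T$.  Replace the lines $m'_z$ by the lines $m_z$ one at a time.  If
  $F$ is the join of the other lines at some step, then
  $m_z\not\subseteq F\join m'_z$, so
  $$r(F\join m'_z)+1\leq r(F\join m'_z\join m_z)\leq r(F\join m_z)+1.$$
  This proves the claim.  Any two choices lie in a common flat of rank
  at most $15$, so some third choice is at least as good as both, for
  every $U$.  Hence some choice attains the maximum defining $\rho(U)$
  for all $U\subseteq T$ at once; call it \emph{generic}.

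  Now let $G_0$ be any flat of rank at most $10$ that carries all
  bundles in $T$; one exists since $|T|\leq 5$.  Let $G$ be the join
  of $G_0$ and the lines of a generic choice, so $r(G)\leq 15$.  Let
  $m$ be free over $G$.  By the claim, $m$ is generic.  For each $z\in
  T$, pick $x_z\in m_z-G$ and $y_z\in m_z-x_z$.  The set
  $X=\{x_z:z\in T\}$ has rank $|T|$ and is skew to $G$, so the matroid
  $N=M/X$ satisfies $N|G=M|G$.  The points $x_z$ with $z\notin U$ are
  independent over $m(U)$, so
  \begin{equation}\label{eq:model}
    r_N(\{y_z:z\in U\})=r(m(U))-|U|=\rho(U)
    \quad\text{for } U\subseteq T.
  \end{equation}
  Moreover, for $z\in T$ and each flat $F\subseteq G$,
  \begin{equation}\label{eq:model2}
    z\in\wh{F}\quad\text{if and only if}\quad y_z\in\cl_N(F).
  \end{equation}
  The forward implication follows from~\eqref{eq:carry}.  Conversely,
  if $y_z\in\cl_N(F)$, then $F\join X$ contains $m_z$.  The flats
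  $F\join X$ and $G$ thus both carry $z$, and they form a modular pair
  with intersection $F$, so Lemma~\ref{lem:cut} applies.

  By~\eqref{eq:model}, $\rho$ is a matroid rank function on each set
  of at most five bundles.  This matroid is simple, since by
  maximality any two distinct bundles contain a pair of skew lines.
  The sets $zw=\{u:\rho(\{z,w,u\})=2\}$ are therefore the lines of a
  linear space on $Z$.  If a flat carries $z$ and $w$, then so does a
  subflat $F$ of rank at most $4$.  Given $u\in Z$,
  apply~\eqref{eq:model} and~\eqref{eq:model2} with $T=\{z,w,u\}$ and
  with $G_0$ the join of $F$ and a line of $u$.  We find that $u\in
  zw$ implies $u\in\wh{F}$, and that the converse holds if $F$ is a
  line.  By Lemma~\ref{lem:finish}, only Veblen's axiom remains.

  Let $z_0,\ldots,z_4$ be as in that axiom, so
  $\rho(\{z_1,z_2,z_3,z_4\})=3$.  Take a generic choice
  $m_1,\ldots,m_4$ for these four bundles.  Then $A=m_1\join m_3$ and
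  $B=m_2\join m_4$ are solids with $r(A\cup B)=7$.  By
  Lemma~\ref{lem:cut}, they carry a common bundle $u$.  Form $N$ with
  $T=\{z_1,z_2,z_3,z_4,u\}$ and $G_0=A\join B$, and write $y_i$ for
  $y_{z_i}$.  The plane $\Pi$ of $N$ spanned by $y_1,\ldots,y_4$ meets
  each of $\cl_N(A)$ and $\cl_N(B)$ in at least a line, and both of
  these solids contain $y_u$.  Submodularity gives
  $$5+5\geq r_N(A\cup\Pi)+r_N(B\cup\Pi)\geq 7+r_N(\Pi\cup y_u)\geq 10.$$
  So $y_u\in\Pi$, and $\Pi$ lies in neither solid.  Thus $y_u$ is on
  the line $\cl_N(A)\cap\Pi$ through $y_1$ and $y_3$, and likewise on
  the line through $y_2$ and $y_4$.  By~\eqref{eq:model}, $u\in
  z_1z_3\cap z_2z_4$.
\end{proof}

In small rank there is no room for free choices.  However, in a very
rich matroid each bundle covers most of the points, and this is an
adequate substitute.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
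  Say that a bundle $z$ \emph{covers} a point $x$ if $x\neq z$ and $x$
  is on a line of $z$.  Let $z\in Z-E$, and let $P$ be a plane that
  contains a line $m$ of $z$.  Choose $\ell\in z$ not contained in
  $P$; it is disjoint from $P$ by~\eqref{eq:carry}.  In $M/\ell$, the
  set $P-m$ splits into at most $n$ parallel classes.  Those that are
  not single points are lines, and they belong to $z$ by
  Lemma~\ref{lem:bundle}.  So $z$ covers more than two thirds of
  $P-m$.  A bundle in $E$ covers all points but one.  Partitioning a
  flat by the planes through $m$ gives the following statement.
  \begin{itemize}
  \item[($*$)] If a flat $F$ of rank at least $3$ carries a set $T$ of
    at most three bundles, then some point $x\in F$ is covered by all
    of them.  If a flat $G\subsetneq F$ also carries $T$, then we can
    take $x\notin G$.
  \end{itemize}
  The lines of these bundles through $x$ lie in $F$,
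  by~\eqref{eq:carry}.

  Fix distinct bundles $z$ and $w$, and let $\mathcal{P}$ be the set
  of planes that carry both.  By~($*$), every flat of rank at least
  $3$ that carries $z$ and $w$ contains a member of $\mathcal{P}$, and
  no proper flat contains all members of $\mathcal{P}$.  Let
  $P\in\mathcal{P}$.  Since $z$ and $w$ share at most one line, ($*$)
  gives a point $x\in P$ that they cover by distinct lines, and these
  lines span $P$.  By~\eqref{eq:carry},
  \begin{equation}\label{eq:two}
    r(F\cup P)\leq r(F)+1\quad\text{for each flat $F$ that carries $z$
      and $w$.}
  \end{equation}
  In particular, any two members of $\mathcal{P}$ span a solid.

  Let $zw$ be the set of bundles that all members of $\mathcal{P}$
  carry.  We claim that $zw=\wh{P_1}\cap\wh{P_2}$ for any two members
  $P_1,P_2$.  Let $u\in\wh{P_1}\cap\wh{P_2}$, and set $S=P_1\join
  P_2$.  A plane $P_3\in\mathcal{P}$ not contained in $S$ is the
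  intersection of the modular pair $(P_1\join P_3,P_2\join P_3)$, so
  it carries $u$ by Lemma~\ref{lem:cut}.  A plane $P_4\in\mathcal{P}$
  contained in $S$ is the intersection of the modular pair
  $(S,P_3\join P_4)$, so it too carries $u$.  This proves the claim.

  By the claim, any two bundles in $zw$ define the same set $zw$, so
  we have a linear space.  A line $\ell$ of $M$ is the intersection of
  a modular pair of planes, so $\wh{\ell}$ is a line of $Z$.  It
  follows that every set $\wh{F}$ is a subspace.  Moreover,
  \begin{equation}\label{eq:meet}
    \wh{P}\cap\wh{S}=zw\quad\text{if a solid $S$ and a plane
      $P\not\subseteq S$ both carry $z$ and $w$.}
  \end{equation}
  Indeed, $S$ contains a plane $P'\in\mathcal{P}$, and $P'$ is the
  intersection of the modular pair $(S,P\join P')$, so
  $\wh{P}\cap\wh{S}\subseteq\wh{P'}$.

  Let $z_0,\ldots,z_4$ be as in Veblen's axiom.  By~($*$), some solid
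  $S'$ carries $z_0$, $z_1$, and $z_3$, and hence all five bundles.
  By~($*$) again, $z_0$, $z_1$, and $z_3$ have lines $m_0$, $m_1$, and
  $m_3$ through a point outside $S'$.  Choose a plane $P\supseteq
  m_1\cup m_3$ and a solid $S\supseteq P\cup m_0$; then $S$ also
  carries all five bundles.  Let $P'$ be a plane that carries $z_2$
  and $z_4$ and is not contained in $S$.  By~\eqref{eq:two}, $r(P\cup
  P')\leq r(S\cup P')\leq 5$, so $P$ and $P'$ carry a common bundle
  $u$.  Now~\eqref{eq:meet} gives
  $u\in\wh{P'}\cap\wh{S}=z_2z_4\subseteq\wh{S'}$, and then
  $u\in\wh{P}\cap\wh{S'}=z_1z_3$.  Lemma~\ref{lem:finish} completes
  the proof.
\end{proof}

We turn to examples showing that the bound $\sqrt{n}+1$ is exact.
They extend the Bruck--Bose model~\cite{bb} of a translation plane to
higher rank.

\begin{thm}\label{thm:sharp}
  Let $n=s^2$, where $s\geq 3$ is a prime power.  For each $r\geq 4$,
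  some simple rank-$r$ matroid has no $U_{2,n+2}$-minor, has at least
  $\sqrt{n}+1$ points on each line, and is not representable over any
  field.
\end{thm}

\begin{proof}
  Let $W$ be a $4$-dimensional subspace of $V=\mathrm{GF}(s)^{r+2}$.
  Choose a spread of $2$-dimensional subspaces of $W$ whose
  translation plane is not Desarguesian, such as the Hall spread.  Let
  $\mcC$ consist of $0$, $W$, and the $n+1$ members of the spread.
  For each subspace $A$ of $V$, set
  $$f(A)=\min_{C\in\mcC}\,\bigl(\dim(A+C)-\tfrac12\dim C\bigr).$$
  The function $f$ is increasing, and $0\leq f(A)\leq\dim A$.  It is
  submodular since $\mcC$ is closed under sums and intersections.
  Applying $f$ to linear spans therefore gives a matroid on $V$; let
  $M$ be its simplification.  The minimum is attained by the least
  $C\in\mcC$ that contains $A\cap W$.  So the flats correspond to the
  subspaces $A$ with $A\cap W\in\mcC$, and such a flat has rank $\dim
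  A-\frac12\dim(A\cap W)$.  In particular, $r(M)=r$.

  According as $A\cap W$ has dimension $0$, $2$, or $4$, a line $A$
  has $s+1$, $n+1$, or $n+1$ points, and a coline $A$ lies in $n+1$,
  $n+1$, or $s+1$ hyperplanes.  Finally, contract a subspace of
  dimension $r-3$ that meets $W$ trivially.  The points of the result
  are the members of the spread and the $1$-dimensional subspaces of
  $W\oplus\mathrm{GF}(s)$ outside $W$.  This is the translation plane
  of the spread, which is not representable over a field.
\end{proof}

These examples come close to being hypermodular.  Two hyperplanes form
a modular pair unless they meet $W$ in the same member of the spread,
which happens for less than $1/(n+1)$ of the pairs.  For matroids that
are hypermodular, we can add the bundles one at a time, and the rank
in Theorem~\ref{thm:main}(a) drops to $5$.

\begin{thm}\label{thm:kantor}
  Every rich hypermodular matroid of rank at least $5$ has a modular
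  extension.  Thus, every rich sticky matroid of rank at least $5$ is
  modular.
\end{thm}

\begin{proof}
  Contractions of rich matroids are rich.  Indeed, if $F\subseteq
  A\subseteq G$ are flats with $r(A)=r(F)+2$ and $r(G)=r(F)+3$, then
  $G$ contains a plane that is skew to $F$ and meets $A$ in a line.
  So by Theorem~\ref{thm:local} we may assume that $r(M)=5$.

  If $M$ is not modular, then some line is disjoint from some
  hyperplane, so Lemma~\ref{lem:cut} gives a bundle $z\notin E$.  Let
  $N$ be the single-element extension that corresponds to the modular
  cut of flats carrying $z$.  It is simple, since no point carries
  $z$.

  Let $\ell$ be a line of $M$.  Since $M/\ell$ is modular, there is a
  least flat $G$ that contains $\ell$ and carries $z$.  We have
  $G\subseteq\ell\join m$ for all $m\in z$, and these lines span $M$,
  so $r(G)\leq 3$.  It follows that every plane of $N$, and hence
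  every solid of $N$, is spanned by points of $M$.  The planes and
  solids of $N$ thus correspond to those of $M$, with the same
  incidences, so $N$ is hypermodular and rich.  The size of a rich
  matroid of rank $5$ is bounded, so repeating this step leads to a
  modular matroid.  The last assertion follows from
  Theorem~\ref{thm:known}.
\end{proof}

We next consider matroids in which the conclusion of
Lemma~\ref{lem:secant} fails.  The obstructions to stickiness
in~\cite{bk,bonin,hw,pt} all start from a non-principal modular cut,
and the one below needs none.  As in those papers, one of the two
extensions contains a configuration of V\'amos type.

\begin{thm}\label{thm:colines}
  Let $X$ and $Y$ be disjoint colines of a simple matroid $M$ of rank
  $r\geq 5$.  If no hyperplane that contains one of them contains two
  points of the other, then $M$ is not sticky.
\end{thm}

\begin{proof}
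  We use the following construction four times.  Let $N$ be a simple
  matroid of rank $r$, let $P$ be a nonempty proper flat, and let
  $\mcL$ be a set of proper flats such that
  \begin{enumerate}
  \item each member of $\mcL$ either contains $P$ properly, or is
    disjoint from $P$ and has at least two points;
  \item each point outside $P$ is in exactly one member that contains
    $P$; and
  \item a member that is disjoint from $P$ meets each other member in
    at most one point.
  \end{enumerate}
  There is then a loopless rank-$3$ matroid $Q$ whose parallel classes
  are $P$ and the singletons outside $P$, and whose lines are the
  members of $\mcL$ and the lines of $N$ contained in no member.  It
  is a quotient of $N$.  Take a set $D$ of $r-3$ new elements, and add
  them to $N$ as coloops and to $Q$ as loops.  A Higgs lift gives a
  simple rank-$r$ extension of $N$ in which
  $$r(U\cup D')=\min\{\,r_N(U)+|D'|,\ r_Q(U)+r-3\,\}$$
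  for $U\subseteq E(N)$ and $D'\subseteq D$.  In particular, $r(U\cup
  D)=r_Q(U)+r-3$, so $F\cup D$ is a flat for each flat $F$ of $Q$.  A
  flat $F$ of $N$ spans $D$ if $r_N(F)=r_Q(F)+r-3$, and otherwise
  remains a flat.

  Fix a hyperplane $H$ of $M$ that contains $X$.  Apply the
  construction to $M$ with $P=X$, and with $\mcL$ consisting of $Y$
  and the hyperplanes that contain $X$.  Call the new set $A$.  Then
  $$A\subseteq\cl(X)\quad\text{and}\quad r(A\cup Y)=r-1.$$
  Apply it to the result with $P=A$, and with $\mcL$ consisting of
  $Y$, $H\cup A$, and the flats $A\cup w$ for $w\in E-H$.  Call the
  new set $B$.  Then
  $$B\subseteq\cl(H),\quad r(A\cup B)=r-2,\quad r(B\cup Y)=r-1,\quad
  r(A\cup B\cup Y)=r.$$
  The sets $A$, $Y$, and $A\cup w$ are still flats, so we can repeat
  this step with $H\cup A\cup B$ in place of $H\cup A$.  The new set
  $B'$ satisfies the same four conditions as $B$, and $r(B\cup
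  B')=r-1$.  In the resulting extension $N_1$ of $M$, the set $B\cup
  B'$ therefore spans $H$.

  To get $N_2$, apply the construction to $M$ with $P=Y$, and with
  $\mcL$ consisting of $X$ and the hyperplanes that contain $Y$.  The
  new set $C$ satisfies
  $$C\subseteq\cl(Y),\quad r(C\cup X)=r-1,\quad r(C\cup H)=r.$$

  Suppose $N_1$ and $N_2$ have an amalgam.  Since $X\cup Y$ spans it,
  submodularity gives, in turn,
  \begin{align*}
    r(A\cup C)&\leq r(A\cup C\cup X)+r(A\cup C\cup Y)-r=r-2,\\
    r(A\cup B\cup C)&\leq r(A\cup B)+r(A\cup C)-r(A)\leq r-1,\\
    r(B\cup C)&\leq r(A\cup B\cup C)+r(B\cup C\cup Y)-r\leq r-2.
  \end{align*}
  Likewise $r(B'\cup C)\leq r-2$.  As $r(C)=r-3$, we get $r(B\cup
  B'\cup C)\leq r-1$.  This is impossible, since $B\cup B'$ spans $H$
  and $r(C\cup H)=r$.
\end{proof}

To apply this theorem, we recall why a connected hypermodular matroid
$M$ of rank $r\geq 3$ has a well-defined order.  Suppose $M/x$ is
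disconnected.  Then $E$ is the union of two proper flats $F_1$ and
$F_2$ that meet in $x$, with $r(F_1)+r(F_2)=r+1$.  As $M$ is
connected, $x$ is not a coloop of $M|F_i$, so this restriction has two
hyperplanes $H_i$ and $H_i'$ that avoid $x$.  But then $H_1\cup H_2$
and $H_1'\cup H_2'$ are hyperplanes of $M$ that meet in rank at most
$r-3$.  So all contractions of $M$ are connected, and those of rank
$3$ are projective planes.  Any two colines are linked by a sequence
of colines in which consecutive terms meet in corank $3$, so these
planes all have the same order, the \emph{order} of $M$.

\begin{cor}\label{cor:sparse}
  A connected sticky matroid of rank at least $5$ and order $n$ has
  more than $n^6/(2n+2)$ lines, and so more than $n^3/\sqrt{n+1}$
  points.
\end{cor}

\begin{proof}
  Let $M$ be such a matroid, with rank $r$ and with $L$ lines, and
  write $[j]=(n^j-1)/(n-1)$.  Fix a point $x$ and a hyperplane $H$
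  that misses it.  The colines in $H$ correspond to the hyperplanes
  through $x$, and each lies in $n$ hyperplanes other than $H$.
  Applying this in the contractions of $M$ shows, by induction, that a
  flat of corank $j$ lies in $[j]$ hyperplanes, and so in
  $[j][j-1]/(n+1)$ colines.

  Choose colines $X$ and $Y$ independently and uniformly at random,
  and let $\ell$ be a line.  The probability that $\ell\subseteq Y$ is
  $$\frac{[r-2][r-3]}{[r][r-1]}<\frac{1}{n^4}.$$
  A given hyperplane contains $X$ with probability $(n+1)/[r]$, so the
  probability that $\ell$ and $X$ lie in a common hyperplane is at
  most $(n+1)[r-2]/[r]<(n+1)/n^2$.  If $L\leq n^6/(2n+2)$, then for
  some $X$ and $Y$ no line in either lies in a hyperplane with the
  other.  Such colines are disjoint, so Theorem~\ref{thm:colines}
  shows that $M$ is not sticky.  The bound on the number of points
  follows from $|E|^2>2L$.
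\end{proof}

A connected counterexample to the sticky matroid conjecture of rank at
least $5$ and order $n$ must therefore have more than $n^3/\sqrt{n+1}$
points, and yet, by Theorem~\ref{thm:kantor}, some plane with at most
$2n+1$ points.  We do not know whether Theorem~\ref{thm:main}(a) holds
in all ranks from $5$ on.

\end{document}
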